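\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tS}{\tilde S}
\newcommand{\tK}{\tilde K}

\begin{document}

\title{Rational homology projective planes of indices four, five, and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singularity types of rational homology projective planes with quotient singularities whose smooth locus has trivial first integral homology group, with no assumption on the canonical divisor. Jo, Park, and Park treated indices up to three, leaving two types undecided. We extend the classification to indices up to six. Exactly seven types occur in index four, and exactly seven in index six. In index five, thirty types occur and one further type is undecided.
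\end{abstract}

\maketitle

\section{Introduction}
In this paper, a \emph{$\QQ$-homology $\CP^2$} is a normal complex projective surface $S$ that has only quotient singularities and has the Betti numbers of $\CP^2$. We write $S^0$ for its smooth locus. The \emph{index} of $S$ is the least $\iota>0$ for which $\iota K_S$ is Cartier.

Koll\'ar \cite{Kol} asked for a classification of these surfaces, and conjectured that $S$ has at most three singular points when $S^0$ is simply-connected. Jo, Park, and Park recently proved the conjecture \cite{JPP26}, and pointed to the classification of singularity types as the next task. We consider it in the following form.

\begin{problem}\label{prob}
Determine the singularity types of $\QQ$-homology $\CP^2$'s with $H_1(S^0;\ZZ)=0$.
\end{problem}

For such a surface, one of $\pm K_S$ is ample. The case where $-K_S$ is ample belongs to the well-developed theory of log del Pezzo surfaces of Picard number one; see \cite{KM,Lac}, and \cite{HHHS} for surfaces with a torus action, listed by index. No comparable theory exists when $K_S$ is ample, and this is the main difficulty in Problem \ref{prob}.

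We denote by $[b_1,\dots,b_s]$ the cyclic singularity whose minimal resolution is a chain of curves with self-intersections $-b_1,\dots,-b_s$, and by $2^j$ a string of $j$ twos. We put $K_1=[4]$ and $K_j=[3,2^{j-2},3]$ for $j\ge2$. The graph $D[b_1,\dots,b_s]$ is obtained from the chain by attaching two $(-2)$-curves to its first curve. The graph $\mathbb{O}$ consists of a central $(-2)$-curve with arms $[2]$, $[3]$, and $[2,2,2]$. To our knowledge, the best result on Problem \ref{prob} in terms of the index is the following. (Its index one part was extended to symplectic orbifolds in \cite{JP26}.)

\begin{theorem}[\cite{JPP24}]\label{thm:JPP}
Among singular $\QQ$-homology $\CP^2$'s with $H_1(S^0;\ZZ)=0$, exactly $7$ types occur in index one and exactly $4$ in index two. In index three, $16$ types occur, and the only other possible types are $[5,2]E_7$ and $[4,4]E_8$. The $27$ types known to occur are realized by log del Pezzo surfaces with simply-connected smooth locus.
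\end{theorem}

The two undecided types are called $A_2(1,2)E_7$ and $A_2(2,2)E_8$ in \cite{JPP24}. We treat the next three indices. Below, \emph{realized} means realized by a log del Pezzo $\QQ$-homology $\CP^2$ whose smooth locus is simply-connected. Hence each theorem also holds with the hypothesis $\pi_1(S^0)=1$.

\subsection*{Singularity types in index four}
\begin{theorem}\label{thm:4}
A $\QQ$-homology $\CP^2$ of index $4$ with $H_1(S^0;\ZZ)=0$ has one of the following seven types, and all seven are realized:
\[
[8],\quad [8]A_8,\quad [5,5]A_4,\quad [5,2^5,5],\quad D[2,2,3],\quad D[2^6,3],\quad D[2^3,3]A_2.
\]
\end{theorem}

\subsection*{Singularity types in index five}
\begin{theorem}\label{thm:5}
A $\QQ$-homology $\CP^2$ of index $5$ with $H_1(S^0;\ZZ)=0$ has type $[5]E_8$ or one of the following thirty types, and all thirty are realized:
\begin{gather*}
[10],\ [10]A_{10},\ [6,6]A_5,\ [6,2^6,6],\ [8,2]A_1,\ [8,2]A_7,\ [6,2,4,2]A_2,\ [7,3]A_2,\ [7,3]A_6,\\
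[6,2,2,3,3]A_1,\ [7,2^3],\ [6,3,2^3],\ [3,5,2]A_2A_1,\ [3,3,2^3,4,2],\\
[5],\ [5]A_5,\ [5]A_6A_1,\ [5]A_8,\ [5]D_9,\ [3,2]A_1,\ [3,2]A_2,\ [3,2]A_3A_2,\ [3,2]A_6,\ [3,2]E_7,\\
[2,4,3,2^3]A_1,\ [3,4,2^3]A_2,\ [2^3,3,3,2^3],\ D[2,2,6],\ D[2^3,3,2^3],\ \mathbb{O}.
\end{gather*}
\end{theorem}

\subsection*{Singularity types in index six}
\begin{theorem}\label{thm:6}
A $\QQ$-homology $\CP^2$ of index $6$ with $H_1(S^0;\ZZ)=0$ has one of the following seven types, and all seven are realized:
\[
[12],\quad [12]A_{12},\quad [7,7]A_6,\quad [7,2^7,7],\quad [5,2]K_5,\quad [4,2,3,2]K_2,\quad [3]K_1A_6.
\]
\end{theorem}

Together with Theorem \ref{thm:JPP} and Proposition \ref{prop:three}, these results give the following.

\begin{corollary}\label{cor}
The singular log del Pezzo $\QQ$-homology $\CP^2$'s of index at most $6$ with $H_1(S^0;\ZZ)=0$ have exactly $71$ singularity types. Without the condition on $K_S$, the only additional types that could occur are $[5,2]E_7$, $[4,4]E_8$, and $[5]E_8$.
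\end{corollary}

\begin{remark}
We do not decide whether these three types occur. In particular, the two cases left open in \cite{JPP24} remain open. We show in Section \ref{sec:three} that all three require $K_S$ to be ample, and that two of them would produce a $(-5)$-curve on a Dolgachev surface of type $(2,5)$.
\end{remark}

We now outline the proof. Hwang and Keum \cite{HK2} showed that $nK_S^2$ is a square, where $n$ is the determinant of the exceptional lattice. When $H_1(S^0;\ZZ)=0$, its square root is $n/\iota$ times an integer prime to $\iota$. This gives a short list of candidates for each index. Most of the spurious candidates are removed by the linking form and by Riemann--Roch. These steps are algebraic counterparts of the linking form and spin obstructions of \cite{JPP24}. The idea of requiring lattice data to be compatible with the canonical class is also central to \cite{JPP26}, where it is combined with Donaldson's theorem; we use no gauge theory.

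Two types, $[5,2,5]E_8$ and $[3,5,2]E_8$, survive these tests and the orbifold Bogomolov--Miyaoka--Yau (BMY) inequality. We show that either one would force a special member in a Halphen pencil of index four, and we rule this out by reduction modulo $5$ and $3$, respectively. The realizations use standard constructions, and we claim no novelty for those surfaces.

\section{Preliminaries}\label{sec:prelim}
Throughout, $S$ is a $\QQ$-homology $\CP^2$ of index $\iota$ with $H_1(S^0;\ZZ)=0$. Let $\pi\colon\tS\to S$ be its minimal resolution, $\tK=K_{\tS}$, and $\ell$ the number of exceptional curves. Then $p_g(\tS)=q(\tS)=0$ and $\tK^2=9-\ell$. Let $R=\bigoplus R_p$ be the lattice spanned by the exceptional curves, and put $n_p=|\det R_p|$ and $n=\prod n_p$.

\subsection{Results from Algebraic Geometry}
We use two known facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=\textup{(\arabic*)}]
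\item \textup{\cite[Lemma 3]{HK1}} The group $\operatorname{Pic}\tS=H^2(\tS;\ZZ)$ is a unimodular lattice in which $R$ is primitive. The group $R^*/R$ is cyclic, so the $n_p$ are pairwise coprime. Moreover, $K_S\not\equiv0$.
\item \textup{(Orbifold BMY inequality \cite{KNS,Meg})} If $K_S$ is ample, then $K_S^2\le 9-3\sum_p(1-1/|G_p|)$, where $G_p$ is the local fundamental group at $p$.
\end{enumerate}
\end{theorem}

By (1), the class group $\operatorname{Cl}S=\operatorname{Pic}\tS/R$ is generated by a class $H$ with $H^2=1/n$, and $\operatorname{Cl}S/\operatorname{Pic}S=R^*/R\cong\ZZ/n$. \emph{We choose the sign of $H$ so that $K_S=kH$ with $k>0$.}

A class $M$ on $\tS$ is written $(m;v)$, where $\pi_*M=mH$ and $v\in R^*$ lists the intersection numbers of $M$ with the exceptional curves. We call $m$ the \emph{degree} of $M$. The pair $(m;v)$ occurs precisely when $v\equiv m\eta$ modulo $R$, where $\eta=(\eta_p)$ is the image of $H$ in $R^*/R$. Let $\langle\,,\rangle$ be the form given by the inverse of the negative of the intersection matrix of $R$, and write $\tK=(k;\kappa)$. Then
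\begin{equation}\label{eq:RR}
(m;v)\cdot(m';v')=\frac{mm'}{n}-\langle v,v'\rangle,\qquad
\chi(M)=1+\frac{m(m-k)}{2n}-\frac12\langle v,v-\kappa\rangle .
\end{equation}
All entries of these inverse matrices are nonnegative. For a chain $[b_1,\dots,b_s]=n_p/q$, the map
\[
u(v)=\sum_i v_i\det[b_{i+1},\dots,b_s]
\]
identifies $R_p^*/R_p$ with $\ZZ/n_p$, and $u(\kappa)\equiv-(q+1)$.

\begin{lemma}\label{lem:eff}
If $K_S$ is ample, then no effective class has positive degree dividing $k$. If $\chi(M)>0$ for a class $M$ of degree $0<m<k$, then $K_S$ is ample, one of $M$ and $\tK-M$ is effective, and $2m\ne k$.
\end{lemma}
\begin{proof}
The singularities are rational, so $H^0(S,K_S)=H^0(\tS,\tK)=0$. This gives the first claim. If $\chi(M)>0$, then $M$ or $\tK-M$ is effective by Serre duality. Both have positive degree, so $H$ is ample. The last assertion follows from the first claim.
\end{proof}

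\begin{lemma}\label{lem:obs}
Put $n'=n/n_p$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $k=zn/\iota$ and $K_S^2=z^2n/\iota^2$ for a positive integer $z$ prime to $\iota$.
\item Let $q$ be the determinant of the graph of $p$ with one vertex deleted, and suppose that $q$ is prime to $n_p$. Then $n'q$ is a square modulo $n_p$.
\item If $p$ is a chain with continued fraction $n_p/q$, then $u=u(\eta_p)$ satisfies $n'u^2\equiv q$ and $ku\equiv-(q+1)$ modulo $n_p$.
\item If $n$ is even, there is a sum $Z$ of distinct exceptional curves such that $Z\cdot E\equiv E^2\pmod 2$ for all exceptional $E$, and $Z^2+\ell\in\{1,-7,-15,\dots\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The index is the order of $k$ in $\ZZ/n$, that is, $n/\gcd(n,k)$.

(2), (3) A class of degree $1$ has integral square, so $n'n_p\langle\eta_p,\eta_p\rangle\equiv1\pmod{n_p}$. The dual vector $E^*$ of the deleted vertex has $\langle E^*,E^*\rangle=q/n_p$, so it generates $R_p^*/R_p$. Writing $\eta_p=jE^*$, we get $n'j^2q\equiv1$, which proves (2). For the first vertex of a chain we have $u=jq$. The second congruence in (3) says that $k\eta_p\equiv\kappa$.

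(4) The class $(n;0)$ has square $n$ and meets $\tK$ in $k$, so $k$ is even. Hence $\tK=2M+Z$, with $M$ of degree $k/2$ and $Z$ a sum of distinct exceptional curves. Adjunction gives the congruences. Finally, $\chi(M)=(Z^2+\ell-1)/8$, and this is at most $0$ by Lemma \ref{lem:eff}.
\end{proof}

\subsection{Quotient Singularities of Small Indices}
Let $\delta_p$ be $\langle\kappa_p,\kappa_p\rangle$ minus the number of curves over $p$. Then $K_S^2=9+\sum_p\delta_p$.

\subsubsection{Cyclic singularities}
We describe these by the height and width of a cone, as in \cite{AK}. A cyclic singularity of index $h\ge2$ is given by the cone spanned by $(-\alpha,h)$ and $(h(r-1)+\beta,h)$. Here $0<\alpha,\beta<h$ are prime to $h$, and $r\ge0$ is the number of lattice points at height one. Its \emph{width} is $w=\alpha+\beta+h(r-1)>0$, and $n_p=hw$.

If $h/\alpha=[c_1,\dots,c_s]$, put $e(\alpha)=(c_1+1,c_2,\dots,c_s)$. For $r\ge2$, the resolution chain consists of $e(\alpha)$ reversed, then $2^{r-2}$, then $e(\beta)$. For $r=1$, the two inner entries $c,c'$ merge into $c+c'-2$. For $r=0$ and $h\le6$, the chains are
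\[
[3],\quad [2,3,2],\quad [3,2],\quad [5],\quad [4,2,2],\quad [2^2,3,2^2],\quad [2^3,3,2^3].
\]
A curve at height $c$ has discrepancy $c/h-1$. Summing the contributions of the two ends, and checking the seven chains above directly, gives
\begin{equation}\label{eq:delta}
h\delta_p=\theta(\alpha)+\theta(\beta)-w-9h,
\end{equation}
with $\theta$ as follows.
\[
\begin{array}{c|c|cc|cc|cccc|cc}
h&2&3&3&4&4&5&5&5&5&6&6\\
\alpha&1&1&2&1&3&1&2&3&4&1&5\\\hline
e(\alpha)&3&4&3,2&5&3,2^2&6&4,2&3,3&3,2^3&7&3,2^4\\
\theta(\alpha)&10&17&13&26&14&37&25&25&13&50&10
\end{array}
\]

\subsubsection{Non-cyclic singularities}
We use Brieskorn's list \cite[Satz 2.11]{Bri}. A dihedral singularity that is not a rational double point has graph $D[2^t,e(\alpha)]$, for some $h\ge 2$, $\alpha$, and $t\ge0$, where the bracket has at least two entries. Its index is $h$ for odd $h$, and $2h$ for even $h$. The same computation gives
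\begin{equation}\label{eq:dih}
n_p=4h,\qquad h\delta_p=\theta(\alpha)-\alpha-(7+t)h .
\end{equation}
For odd $h$, the group $R_p^*/R_p$ is cyclic only if $\alpha+th$, the determinant of the third arm, is odd.

The list contains just two other singularities of index between $2$ and $6$, both of index $5$. One is $\mathbb{O}$, with $n_p=10$ and $\delta_p=-27/5$. The other is $\mathbb{T}$, a central $(-2)$-curve with arms $[2],[3],[3]$, with $n_p=15$ and $\delta_p=-14/5$.

\subsubsection{The basic equation}
Let $\mu$ be the total rank of the rational double points of $S$, and $d$ the product of their determinants. They contribute $-\mu$ to $K_S^2$. By Theorem \ref{thm:known}(1), their determinants are pairwise coprime, and $D_{2j}$ does not occur. For $\mu\le8$, the possibilities are as follows, with $d$ in parentheses.
\[
\begin{array}{c|l}
\mu& \\\hline
0,1,2& \emptyset\,(1);\quad A_1\,(2);\quad A_2\,(3)\\
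3,4& A_3\,(4),\ A_2A_1\,(6);\quad A_4\,(5)\\
5& D_5\,(4),\ A_5\,(6),\ A_4A_1\,(10),\ A_3A_2\,(12)\\
6& E_6\,(3),\ A_6\,(7),\ A_4A_2\,(15)\\
7& E_7\,(2),\ D_7\,(4),\ E_6A_1\,(6),\ A_7\,(8),\ D_5A_2\,(12),\ A_6A_1\,(14),\ A_4A_3\,(20),\ A_4A_2A_1\,(30)\\
8& E_8\,(1),\ A_8\,(9),\ A_6A_2\,(21)
\end{array}
\]
For larger $\mu$, our equations will bound $d$, and the possibilities are read off from the factorization of $d$. Note that $d$ is even exactly when $\mu$ is odd, and that $d=1$ only for sums of copies of $E_8$.

The index of a point $p$ divides $n_p$. Hence, if $\iota$ is a prime power greater than $1$, then $S$ has exactly one non-Gorenstein point.

\begin{lemma}\label{lem:eq}
Suppose that $S$ has exactly one non-Gorenstein point, which is cyclic with data $(h,\alpha,\beta,w)$, where $h\le 6$. Then
\begin{equation}\label{eq:main}
w(1+dz^2)=\theta(\alpha)+\theta(\beta)-h\mu,\qquad w\equiv\alpha+\beta\pmod h,
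\end{equation}
with $\gcd(z,h)=\gcd(d,hw)=1$. If $\alpha+\beta=h$, then also $d(\alpha z)^2\equiv-1\pmod h$.
\end{lemma}
\begin{proof}
We have $n=hwd$, so $hK_S^2=wdz^2$ by Lemma \ref{lem:obs}(1). Now use \eqref{eq:delta}.

Suppose $\alpha+\beta=h$, and let $a$ be the height of the first curve of the chain. Then $a\alpha\equiv\pm1\pmod h$ and $q+1=wa$, because the log discrepancy of that curve is $a/h=(q+1)/n_p$. Since $h\mid w$, Lemma \ref{lem:obs}(3) gives $du^2\equiv-1$ and $zdu\equiv-a$ modulo $h$. Thus $a^2\equiv-dz^2$.
\end{proof}

\subsection{Constructions}\label{sec:constr}
For pairwise coprime $a,b,c$, the plane $\PP(a,b,c)$ is a log del Pezzo $\QQ$-homology $\CP^2$ with simply-connected smooth locus. Most of our other examples come from ruled surfaces.

Let $F$ be a chain that contains one $(-1)$-curve $C$ and is a degenerate fiber of a ruling. Let $F'$ be obtained by blowing up a general point of $C$, and $F''$ by then blowing up a general point of the new $(-1)$-curve. Let $F'_s$ be obtained from $F'$ by blowing up, $s$ times, the point where the current $(-1)$-curve meets $C$. Each of these fibers has a single $(-1)$-curve.

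We write $(e;F_1)$ or $(e;F_1,F_2)$ for a blow-up of the Hirzebruch surface $\Sigma_e$ with these degenerate fibers, in which the section of square $-e$ meets the first curve of each chain. Contract the section and all fiber components except the $(-1)$-curves. In our examples, the result is a $\QQ$-homology $\CP^2$. It is log del Pezzo, since $\pi^*K_S$ is negative on a fiber.

Its smooth locus contains $\CC\times\CC^*$ as a Zariski open subset, so $\pi_1(S^0)$ is generated by a loop $\gamma$ in $\CC^*$. A fiber whose $(-1)$-curve has multiplicity $a$ gives the relation $\gamma^a=1$. Thus $S^0$ is simply-connected if there is one degenerate fiber, or if there are two with coprime multiplicities. This holds in all our examples.

\section{Two Types Containing $E_8$}\label{sec:hard}
\begin{proposition}\label{prop:hard}
The surface $S$ does not have type $[5,2,5]E_8$ or $[3,5,2]E_8$.
\end{proposition}

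We call these types (I) and (II). They have $(n,k)=(40,10)$ and $(25,5)$, respectively. The inverse matrices of the two chains are
\[
\frac1{40}\begin{pmatrix}9&5&1\\5&25&5\\1&5&9\end{pmatrix},\qquad
\frac1{25}\begin{pmatrix}9&2&1\\2&6&3\\1&3&14\end{pmatrix}.
\]
Applied to $\kappa$, they give $\frac34(1,1,1)$ and $\frac15(3,4,2)$. We omit the $E_8$ entries of a class when they vanish.

\subsection{Reduction to a Halphen Pencil}
In type (I), Lemma \ref{lem:obs}(3) gives $u=3$ or $7$, after reversing the chain if necessary. If $u=3$, then $(5;1,1,1)$ is a class with $\chi=1$, contrary to Lemma \ref{lem:eff}. So $u=7$. In type (II), the lemma gives $u=3$. We can therefore define classes $f,C$ and name the curves of the chain as follows.
\[
\begin{array}{c|c|c|c}
&f&C&\text{curves, in order}\\\hline
\text{(I)}&(6;0,0,2)&(8;1,1,2)&B,\ N,\ B'\\
\text{(II)}&(3;1,0,0)&(4;1,1,1)&B',\ B,\ N
\end{array}
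\]
In both cases $N^2=-2$ and $B^2=-5$, and \eqref{eq:RR} gives
\begin{equation}\label{eq:rel}
f^2=\tK f=0,\qquad C^2=\tK C=-1,\qquad \tK+f=2C+N,\qquad 4f=B+3C+2N.
\end{equation}
In particular $\chi(f)=\chi(C)=1$, so $K_S$ is ample.

\begin{lemma}
The class $f$ is effective, and $C$ is the class of a $(-1)$-curve.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:eff}, there is no effective class of degree $1,2,5$ in type (I), or of degree $1$ in type (II). We claim that there is also none of degree $4$ in type (I), or of degree $2$ in type (II). Such a class would give an irreducible curve $(m;v)$ of that degree with $v\ge0$. By adjunction,
\[
\langle v,v\rangle+\langle v,\kappa\rangle\le 2+m(m+k)/n .
\]
Let $|v|$ be the sum of the three entries of $v$ on the chain. In type (I) we have $9v_1+5v_2+v_3\equiv28\pmod{40}$, so $|v|\ge4$. The left side is then at least $\frac{39}{40}|v|\ge\frac{156}{40}$, while the right side is $\frac{136}{40}$. In type (II) we have $9v_1+2v_2+v_3\equiv6\pmod{25}$, so $|v|\ge3$. The left side is at least $\frac{24}{25}|v|\ge\frac{72}{25}$, while the right side is $\frac{64}{25}$. This proves the claim.

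It follows that $\tK-f$ and $\tK-C$ are not effective, so $f$ and $C$ are. The degree of $C$ is not a sum of two positive degrees of effective classes. Hence $C\sim\Gamma+Z$, with $\Gamma$ an irreducible curve and $Z\ge0$ exceptional. If $Z\neq0$, then $2p_a(\Gamma)-2=-2-2CZ+Z^2-\tK Z<-2$, which is impossible.
\end{proof}

Contract $C$ and then $N$, obtaining a smooth surface $X$. Let $x_0\in X$ be the image of $C\cup N$, and let $x_1$ be the infinitely near point that is blown up to give $C$. The curve $B$ has multiplicities $2,1$ at $x_0,x_1$. By \eqref{eq:rel}, $f=-K_X$ and the image of $B$ is an irreducible member of $|4f|$. So $X$ is rational and $f$ is nef.

Contracting the $E_8$ configuration gives a surface of Picard number two, which has a $K$-negative extremal contraction. This contraction is not a ruling, because the orthogonal complement of a fiber in $\operatorname{Pic}X$, modulo the fiber, is the diagonal lattice of rank $8$, which does not contain $E_8$. So it contracts the image of a $(-1)$-curve $e\subset X$. That image has square $-1+\langle v,v\rangle<0$, where $v$ lists the intersections of $e$ with $E_8$. As $E_8$ is even and unimodular, $v=0$. Thus $E_8^\perp=\ZZ f+\ZZ e$.

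Let $Y$ be obtained by contracting both $E_8$ and $e$, and let $p\in Y$ be the image of $e$. Then $Y$ is a del Pezzo surface of degree one with an $E_8$ point. Such a surface is a sextic
\[
y^2=x^3+\lambda s^4x+s^5T
\]
in $\PP(1,1,2,3)$ with coordinates $s,T,x,y$; see \cite{Ye}. The members of $|-K_Y|$ are Weierstrass cubics with origin at the base point $o$. The member $s=0$ is cuspidal and contains the singular point. Its complement in $Y$ is the $(x,y)$-plane, where we put $s=1$. The sections of $-4K_Y$ are spanned by $1,T,\dots,T^4,x,xT,xT^2,x^2,y,yT$.

We have $p\ne o$, since otherwise $|f|$ would define a fibration and $|4f|$ would have no irreducible member. Let $\Phi\in|-K_Y|$ be the member through $p$. It is smooth at $p$, because $f$ is nef. Its strict transform is disjoint from the image of $B$ in $X$, so $4p=0$ in the group of smooth points of $\Phi$. If $2p=0$, then restricting to $\Phi$ and using $H^1(X,f)=0$ shows that $|2f|$ defines a fibration, which is again impossible.

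Hence \emph{$p$ has order exactly four}. In particular $\Phi\neq\{s=0\}$. Restriction to $\Phi$ also shows that $h^0(X,4f)=2$. Below we use the Tate normal forms for points of order three and four \cite{Kub}; they are also valid on nodal cubics.

\subsection{Type (II)}
The image of $B'$ in $X$ has square $-1$, meets $f$ once, and is orthogonal to $E_8$. So it is $e$. It passes through $x_0$ and $x_1$. Thus a member of $|4f|$ is singular at $x_0\in e$ and meets $e$ there with multiplicity at least three.

Choose coordinates with $p=(0,0)$ and $T=y^2+xy+by-x^3-bx^2$, where $b\ne0$. With $y_1=y-x^2$, we have $T=by_1+xy_1+y_1^2+2x^2y_1+x^4$. Put
\[
G=-b^6y_1+b^5T-b^4xT+b^3(1-2b)yT+b^2(b-1)T^2+b(1+b)xT^2+T^3 .
\]
Substituting $x=\xi y_1$ gives $G=b^2P_4(\xi)y_1^4+bP_5(\xi)y_1^5+O(y_1^6)$, where
\begin{align*}
P_4&=b^3\xi^4+b(1-4b)\xi^3+(1+2b-2b^2)\xi^2+(4b+3)\xi+b+2,\\
P_5&=-b^3\xi^5+(b^2-4b^3)\xi^4+(8b^2+b+1)\xi^3+(4b^2+4b+5)\xi^2+(b+7)\xi+3 .
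\end{align*}
So the image of $B$ is $G=tT^4$ for some $t$. Since $P_4$ has degree four, $x_0$ lies in this chart. Also $T^4=b^4y_1^4+4b^3(\xi+1)y_1^5+O(y_1^6)$. The conditions at $x_0$ therefore give $P_4'=P_4''=W=0$, where
\begin{align*}
W=P_5-4(\xi+1)P_4={}&-5b^3\xi^5-(8b^3-17b^2+4b)\xi^4+(32b^2-11b-3)\xi^3\\
&+(12b^2-20b-11)\xi^2-(19b+13)\xi-4b-5 .
\end{align*}
Put $\omega=b\xi-1$. The equations $P_4''=0$ and $bP_4'-\omega P_4''=0$ read
\[
2b^2-(6\omega^2-4)b-3\omega-4=0,\qquad b(8\omega^3+1)=5-3\omega^2 .
\]
Eliminating $b$ gives
\[
48\omega^7+256\omega^6+336\omega^5+12\omega^4-96\omega^3+102\omega^2+3\omega-66=0 .
\]

Let $\nu$ be an extension to $\CC$ of the $3$-adic valuation, with $\nu(3)=1$. The coefficient $256$ is a unit, and all the others have valuation $1$. So either $\nu(\omega)>0$ or $\nu(\omega)=-1$. In the first case $b\equiv\xi\equiv-1$, and $W\equiv P_5(-1)=-3b^3-3b^2+2b$ is a unit. In the second case $\nu(b)=2$ and $\nu(\xi)=-3$. The $\xi^4$ term of $W$ then has valuation $-10$, and every other term has valuation at least $-9$. In both cases $W\neq0$, so type (II) does not occur.

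\subsection{Type (I)}
Here $B'$ has multiplicities $3,2$ at $x_0,x_1$. Its image in $X$ has square $8$ and meets $f$ twice, so its class is $3f+2e$. This class meets $e$ once, so $x_0\notin e$. We now regard $B$ and $B'$ as curves on $Y$. Then $B'\in|-3K_Y|$ passes through $p$ and has a triple point at $x_0$.

Intersecting $B'$ with the members of $|-K_Y|$ through $x_0$ shows that $x_0\neq o$, and that $x_0$ is a smooth point of order three on its member. Choose coordinates with $x_0=(0,0)$ and $T=y^2+axy+y-x^3$. The sections of $-3K_Y$ with a triple point at $x_0$ are spanned by $T^3$ and $y-T+axT+T^2$. So $B'$ is defined by
\[
g=y-T+axT+T^2-tT^3
\]
for some $t$. Use $(x,T)$ as local coordinates, and put $x=\xi T$ and $\gamma=1+a\xi$. The strict transform of $B'$ is
\[
t-\gamma-\gamma^2-\xi^3+T(t+\gamma^2+t\gamma)+O(T^2)=0,
\]
and all its points over $x_0$ lie in this chart. From now on, $\xi$ and $\gamma$ denote their values at the double point $x_1$. Then
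\[
t=\gamma+\gamma^2+\xi^3,\qquad a(1+2\gamma)+3\xi^2=0,\qquad t(1+\gamma)+\gamma^2=0 .
\]
These give $3\xi^3=(1-\gamma)(1+2\gamma)$, then $3t=\gamma^2+4\gamma+1$, and finally
\[
\gamma^3+8\gamma^2+5\gamma+1=0.
\]
This cubic is irreducible over $\QQ$ and has the root $1$ modulo $5$. So we can choose an extension of the $5$-adic valuation to $\CC$ for which $\gamma\equiv1$. Then $\xi\equiv a\equiv0$ and $t\equiv2$.

The curve $B\in|-4K_Y|$ is double at $x_0$ and passes through $x_1$. Its equation is therefore a combination of
\[
T^3,\quad T^4,\quad (x-\xi T)T,\quad xT^2,\quad (x-\xi T)x,\quad g,\quad Tg .
\]
Scale the coefficients so that they are integral and one is a unit, and reduce. We obtain, in characteristic $5$,
\[
F=Q+(c+c'T)g,\qquad Q=c_1T^3+c_2T^4+c_3xT+c_4xT^2+c_5x^2,
\]
with not all coefficients zero. With $y_2=y+3$ and $\tau=T-1$, the reduced equations are
\[
y_2^2=x^3+\tau,\qquad g=y_2-2\tau^3 .
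\]
On $g=0$ we have $x^3=(1-T)T^5$.

The reduction $\bar p$ of $p$ lies on $g=0$. This curve meets $s=0$ only at a smooth point of the cuspidal cubic other than $o$, which has order $5$. It meets $T=0$ only at $x_0$, which has order $3$. Reduction is a homomorphism on points of a Weierstrass cubic with smooth reduction, and $4p=0$. So $\bar p$ is neither of these points. Thus $\bar p$ lies in the affine plane, $T(\bar p)\neq0$, and $F$ has multiplicity at least four at $\bar p$.

Suppose first that $T(\bar p)=1$, so that $x=y_2=0$ at $\bar p$. The part of $F$ that is odd in $y_2$ is $(c+c'T)y_2$, which forces $c=c'=0$. The functions $1,\tau,x,x\tau,x^2$ are linearly independent modulo terms of order four, while $\tau^2$ has order four. This forces $Q=0$, a contradiction.

Hence $T(\bar p)\ne0,1$. Then $xy_2\neq0$ at $\bar p$, and $(x,T)$ are local coordinates there. The curve $g=0$ is parametrized by $\zeta=x/T^2$, with $T=1/(1+\zeta^3)$. On it,
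\[
Q/T^4=c_1(1+\zeta^3)+c_2+c_3(\zeta+\zeta^4)+c_4\zeta+c_5\zeta^2 .
\]
We have $Q\ne0$, since otherwise $F$ would have multiplicity at most two at $\bar p$. So, after scaling, this quartic is $(\zeta-\zeta_0)^4$, where $\zeta_0=\zeta(\bar p)\neq0$. In characteristic $5$ this means $c_3=1$, $c_4=\zeta_0^3-1$, and $c_5=\zeta_0^2$.

Now differentiate in $x$ with $T$ fixed. Using $T(1-T)=\zeta_0^3T^2=\zeta_0^2x$ at $\bar p$, we find $Q_x=4\zeta_0^2x$ and $Q_{xx}=2\zeta_0^2\ne0$. Since $F_x=F_{xx}=0$ at $\bar p$, it follows that $2x(y_2)_{xx}=(y_2)_x$ there. However,
\[
2x(y_2)_{xx}-(y_2)_x=\frac{9x^2\tau}{2y_2^3}\neq0 .
\]
This contradiction completes the proof of Proposition \ref{prop:hard}.\qed

\section{The Index Four Case (Proof of Theorem \ref{thm:4})}
\subsection{Obstructions}
Here $d$ and $z$ are odd. If the non-Gorenstein point is cyclic, Lemma \ref{lem:eq} has the following solutions.
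\[
\begin{array}{c|c|l}
(\alpha,\beta)&w(1+dz^2)&\text{solutions}\\\hline
(1,1)&52-4\mu& w=2:\ [8],\ [8]A_8,\ [8]E_8;\quad w=6:\ [5,5]A_4;\\
&& w=10:\ [5,2,5]E_8;\quad w=26:\ [5,2^5,5]\\
(1,3)&40-4\mu& w=4:\ [6,2,2]E_6;\quad w=8:\ [5,3,2,2]A_2\\
(3,3)&28-4\mu& w=2:\ [2,3,2]A_4;\quad w=14:\ [2,2,3,2,3,2,2]
\end{array}
\]
Otherwise it is $D[2^t,3]$ with $t\ge1$. Then \eqref{eq:dih} and Lemma \ref{lem:obs}(1) give $dz^2=13-2t-2\mu$. The solutions are $D[2,2,3]$, $D[2^6,3]$, and $D[2^3,3]A_2$.

\begin{lemma}
The types $[5,3,2,2]A_2$, $[2,3,2]A_4$, $[2,2,3,2,3,2,2]$, $[6,2,2]E_6$, and $[8]E_8$ do not occur.
\end{lemma}
\begin{proof}
The first three violate Lemma \ref{lem:obs}(2). The values of $n'q$ are $21$ at $[5,3,2,2]$, $32$ at $A_4$, and $41$. They are non-squares modulo $8$, $5$, and $7$, respectively.

For $[6,2,2]E_6$ we have $(n,k)=(48,12)$, and Lemma \ref{lem:obs}(3) gives $u=1$ or $9$. In either case $(6;2,0,0)$ is a class with $\chi=1$, contrary to Lemma \ref{lem:eff}.

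For $[8]E_8$ we have $(n,k)=(8,6)$ and $u=1$ or $5$. The class $(2;2)$ has $\chi=1$, so $K_S$ is ample. But $K_S^2=9/2$ violates the orbifold BMY inequality.
\end{proof}

Proposition \ref{prop:hard} removes $[5,2,5]E_8$, and the seven types of Theorem \ref{thm:4} remain.

\subsection{Realizations}
The types $[8]$, $[8]A_8$, and $[5,5]A_4$ occur on $\PP(1,1,8)$, $\PP(1,8,9)$, and $\PP(1,5,24)$. In the notation of Section \ref{sec:constr}, the types $[5,2^5,5]$, $D[2,2,3]$, and $D[2^3,3]A_2$ are given by
\[
(5;[2^4,1,5]'),\qquad (3;[2,1,2]''),\qquad (2;[2,1,2]'',[3,1,2,2]).
\]

For $D[2^6,3]$, take a smooth conic $\{\varphi=0\}\subset\CP^2$ and a tangent line $\{l=0\}$. Blow up a general point of the line. Then blow up seven times along the conic, starting at the point of tangency, and finally blow up a general point of the last exceptional curve. The conic, the line, and the seven $(-2)$-curves form $D[2^6,3]$; contract them.

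A general line through the first point has intersection $-1$ with $\pi^*K_S$, so $S$ is log del Pezzo. The complement of the conic and the line is $\CC\times\CC^*$, with $\varphi/l^2$ as second coordinate. This function has orders $-2$ and $3$ along the two exceptional $(-1)$-curves. Hence $S^0$ is simply-connected.\qed

\section{The Index Five Case (Proof of Theorem \ref{thm:5})}
\subsection{Obstructions}
If the non-Gorenstein point is cyclic, Lemma \ref{lem:eq} has the following $36$ solutions.
\[
\begin{array}{c|c|l}
(\alpha,\beta)&w(1+dz^2)&\text{solutions}\\\hline
(1,1)&74-5\mu& w=2:\ [10],\ [10]E_8,\ [10]A_{10};\quad w=7:\ [6,6]A_5;\\
&& w=17:\ [6,2,2,6]E_8;\quad w=37:\ [6,2^6,6]\\
(1,2)&62-5\mu& w=3:\ [8,2]A_1,\ [8,2]A_7,\ [8,2]E_7;\quad w=8:\ [6,4,2]E_6;\\
&& w=13:\ [6,2,4,2]A_2\\
(1,3)&62-5\mu& w=4:\ [7,3]A_2,\ [7,3]A_6;\quad w=9:\ [6,3,3]E_7;\\
&& w=19:\ [6,2,2,3,3]A_1\\
(1,4)&50-5\mu& w=5:\ [7,2^3],\ [7,2^3]D_5;\quad w=10:\ [6,3,2^3]\\
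(2,2)&50-5\mu& \text{none}\\
(2,3)&50-5\mu& w=5:\ [3,5,2]A_2A_1,\ [3,5,2]E_8;\quad w=25:\ [3,3,2^3,4,2]\\
(3,3)&50-5\mu& w=1:\ [5],\ [5]A_5,\ [5]A_6A_1,\ [5]A_8,\ [5]E_8,\ [5]D_9\\
(2,4)&38-5\mu& w=1:\ [3,2]A_1,\ [3,2]A_2,\ [3,2]A_3A_2,\ [3,2]A_6,\ [3,2]E_7;\\
&& w=11:\ [2,4,3,2^3]A_1\\
(3,4)&38-5\mu& w=2:\ [4,2,2]E_6;\quad w=7:\ [3,4,2^3]A_2\\
(4,4)&26-5\mu& w=13:\ [2^3,3,3,2^3]
\end{array}
\]
If the point is dihedral, then $d$ and $\alpha+t$ are odd, and \eqref{eq:dih} gives
\[
4dz^2+5(t+\mu)=46,\ 33,\ 32,\ 19\qquad\text{for }\alpha=1,2,3,4.
\]
The solutions are $D[2,2,6]$, $D[2^6,6]$, $D[3,3]A_2$, and $D[2^3,3,2^3]$. For $\mathbb{T}$, the equation $3dz^2=31-5\mu$ has no admissible solution. For $\mathbb{O}$, the equation $2dz^2=18-5\mu$ forces $\mu=0$. This gives $41$ candidates in all.

\begin{lemma}
The types $[6,4,2]E_6$, $D[3,3]A_2$, $[10]E_8$, $[8,2]E_7$, $[4,2,2]E_6$, and $D[2^6,6]$ do not occur.
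\end{lemma}
\begin{proof}
The first two violate Lemma \ref{lem:obs}(2). At $[6,4,2]$ we have $n'q=21$, a non-square modulo $8$. Deleting a $(-2)$-curve of $D[3,3]$ gives $n'q=39$, a non-square modulo $4$.

For each of the other four types, exactly two sums $Z$ satisfy the congruences of Lemma \ref{lem:obs}(4). The values of $Z^2+\ell$ are $\{9,-1\}$, $\{9,3\}$, $\{9,3\}$, and $\{9,5\}$, respectively. None is allowed.
\end{proof}

\begin{lemma}
The types $[6,2,2,6]E_8$, $[6,3,3]E_7$, and $[7,2^3]D_5$ do not occur.
\end{lemma}
\begin{proof}
We list the values of $u$ allowed by Lemma \ref{lem:obs}(3), and for each one a class with $\chi=1$. Its entries at the rational double point are zero.
\[
\begin{array}{c|c|c|c|c}
\text{type}&(n,k)&u&\text{class}&K_S^2\\\hline
[6,2,2,6]E_8&(85,17)&4,\ 64&(4;1,0,0,0),\ (4;0,0,0,1)&17/5\\
{[6,3,3]}E_7&(90,18)&2,\ 7&(2;0,1,1),\ (2;1,2,0)&18/5\\
{[7,2^3]}D_5&(100,20)&1&(4;1,0,0,0)&4
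\end{array}
\]
By Lemma \ref{lem:eff}, $K_S$ is ample. The orbifold BMY inequality bounds $K_S^2$ by $3(1+\frac1{85}+\frac1{120})$, $3(1+\frac1{45}+\frac1{48})$, and $3(1+\frac1{25}+\frac1{12})$, respectively. Each bound is violated.
\end{proof}

Proposition \ref{prop:hard} removes $[3,5,2]E_8$, and the $31$ types of Theorem \ref{thm:5} remain.

\subsection{Realizations}
Twenty-eight types are given by the constructions of Section \ref{sec:constr}.
\[
\begin{array}{l|l||l|l}
[10]&\PP(1,1,10)&[6,2^6,6]&(6;[2^5,1,6]')\\
{[10]}A_{10}&\PP(1,10,11)&[6,2,4,2]A_2&(6;[2,1,2]'_2)\\
{[6,6]}A_5&\PP(1,6,35)&[6,2,2,3,3]A_1&(6;[2,2,1,3]'_1)\\
{[8,2]}A_1&\PP(1,2,15)&[7,2^3]&(7;[2,1,2]')\\
{[8,2]}A_7&\PP(1,8,15)&[6,3,2^3]&(6;[3,1,2,2]')\\
{[7,3]}A_2&\PP(1,3,20)&[3,3,2^3,4,2]&(3;[3,2,2,1,4,2]')\\
{[7,3]}A_6&\PP(1,7,20)&[5]A_8&(2;[2^4,1,5],[2,1,2]')\\
{[3,5,2]}A_2A_1&\PP(2,3,25)&[5]D_9&(2;[2^4,1,5],[2,1,2]'')\\
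{[5]}&\PP(1,1,5)&[2,4,3,2^3]A_1&(2;[4,1,2^3]'_1)\\
{[5]}A_5&\PP(1,5,6)&[3,4,2^3]A_2&(4;[3,1,2,2],[2,1,2]')\\
{[5]}A_6A_1&\PP(2,5,7)&[2^3,3,3,2^3]&(3;[2,1,2]',[3,1,2,2]')\\
{[3,2]}A_1&\PP(1,2,5)&D[2,2,6]&(6;[2,1,2]'')\\
{[3,2]}A_2&\PP(1,3,5)&D[2^3,3,2^3]&(2;[2,1,2]'',[3,1,2,2]')\\
{[3,2]}A_3A_2&\PP(3,4,5)&\mathbb{O}&(2;[2,2,1,3]'')
\end{array}
\]
For $[3,2]A_6$ and $[3,2]E_7$, let $x_i$ have weight $i$ and take
\[
\{x_5x_7=x_3^4+x_4^3\}\subset\PP(3,4,5,7),\qquad \{x_2x_5^2=x_3^4+x_4^3\}\subset\PP(2,3,4,5).
\]
Both are log del Pezzo by adjunction. In each, the curve $x_5=0$ is irreducible and its complement is the quotient $\frac15(3,4)$ of $\CC^2$, of type $[3,2]$. So the Picard number is one.

The chart $x_7\neq0$ of the first surface is the $A_6$ cone. The chart $x_2\neq0$ of the second is the $E_7$ cone $b^2=a(a^2+x_4^3)$, with $a=x_3^2$ and $b=x_3x_5$. The one point outside the two charts is smooth. Thus $\pi_1(S^0)$ is a quotient both of $\ZZ/5$ and of a group of order $7$ or $48$, so it is trivial.\qed

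\section{The Index Six Case (Proof of Theorem \ref{thm:6})}
\subsection{Obstructions}
Here $d$ and $z$ are prime to $6$. Since the $n_p$ are pairwise coprime, there are two cases.

\medskip
\textbf{Case 1:} $S$ has a point of index $6$. It is cyclic and is the only non-Gorenstein point. Lemma \ref{lem:eq} has the following solutions.
\[
\begin{array}{c|c|l}
(\alpha,\beta)&w(1+dz^2)&\text{solutions}\\\hline
(1,1)&100-6\mu& w=2:\ [12],\ [12]A_{12},\ [12]E_8,\ [12]E_8A_6,\ [12]E_8E_8;\\
&& w=8:\ [7,7]A_6;\quad w=26:\ [7,2^3,7]E_8;\quad w=50:\ [7,2^7,7]\\
(1,5)&60-6\mu& w=6:\ [8,2^4]A_4\\
(5,5)&20-6\mu& w=10:\ [2^4,4,2^4]
\end{array}
\]
Six of these violate Lemma \ref{lem:obs}(4). The possible values of $Z^2+\ell$ are $\{15,3\}$ for $[12]E_8A_6$ and $\{17,5\}$ for $[12]E_8E_8$. They are $\{9,-3\}$ for each of $[12]E_8$, $[7,2^3,7]E_8$, $[8,2^4]A_4$, and $[2^4,4,2^4]$. The first four types of Theorem \ref{thm:6} remain.

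\medskip
\textbf{Case 2:} $S$ has one point $K_j$ of index $2$ and one point of index $3$. The former has $n_p=4j$, $q=2j-1$, and $\delta_p=1-j$. The latter has odd determinant, so it is cyclic of odd width $w$. The numbers $4j$, $3w$, and $d$ are pairwise coprime. Lemma \ref{lem:obs}(1) and \eqref{eq:delta} give
\[
j(wdz^2+3)=\theta(\alpha)+\theta(\beta)+3-w-3\mu,\qquad w\equiv\alpha+\beta\pmod 3 .
\]
There are $14$ solutions.
\[
\begin{array}{c|l}
(\alpha,\beta)&\text{solutions}\\\hline
(1,1)& w=5:\ [4,4]K_4,\ [4,4]K_1E_8;\quad w=17:\ [4,2^4,4]K_1\\
(1,2)& w=3:\ [5,2]K_5,\ [5,2]K_1A_4,\ [5,2]K_1E_8;\quad w=9:\ [4,2,3,2]K_2;\\
& w=15:\ [4,2^3,3,2]K_1\\
(2,2)& w=1:\ [3]K_1,\ [3]K_7,\ [3]K_2A_4,\ [3]K_1A_6,\ [3]K_1E_8;\quad w=13:\ [2,3,2,2,3,2]K_1
\end{array}
\]
Nine of them violate Lemma \ref{lem:obs}(2). At the point $K_j$, we have $n'q\equiv3\pmod4$ for
\[
[4,4]K_1E_8,\quad [4,2^4,4]K_1,\quad [3]K_1,\quad [3]K_7,\quad [3]K_1E_8,\quad [2,3,2,2,3,2]K_1,
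\]
and $n'q\equiv5\pmod8$ for $[3]K_2A_4$. At the point of index $3$, we have $n'q\equiv2\pmod3$ for $[5,2]K_1E_8$ and $[4,2^3,3,2]K_1$.

\begin{lemma}
The types $[4,4]K_4$ and $[5,2]K_1A_4$ do not occur.
\end{lemma}
\begin{proof}
For $[4,4]K_4$ we have $(n,k)=(240,40)$. Lemma \ref{lem:obs}(3) gives $u\in\{7,13\}$ at $[4,4]$ and $u\in\{\pm3,\pm5\}$ at $K_4$. So there is a class of degree $3$ with entries $(1,2)$ or $(2,1)$ on $[4,4]$, and $\pm(1,0,0,0)$ or $\pm(0,0,0,1)$ on $K_4$.

For $[5,2]K_1A_4$ we have $(n,k)=(180,30)$, with $u=8$ at $[5,2]$ and $u=\pm1$ at $K_1$. So there is a class of degree $5$ with entries $(2,0)$ on $[5,2]$, $\pm1$ on $K_1$, and zero on $A_4$.

In both cases \eqref{eq:RR} gives $\chi=1$ for the sign $+$, and the impossible value $\frac12$ for the sign $-$. Hence $K_S$ is ample by Lemma \ref{lem:eff}. But the values $K_S^2=20/3$ and $K_S^2=5$ violate the orbifold BMY inequality.
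\end{proof}

The last three types of Theorem \ref{thm:6} remain.

\subsection{Realizations}
In the order of Theorem \ref{thm:6}, the seven types are given by
\[
\PP(1,1,12),\ \ \PP(1,12,13),\ \ \PP(1,7,48),\ \ (7;[2^6,1,7]'),\ \ \PP(1,9,20),\ \ \PP(1,8,27),\ \ \PP(3,4,7).
\]
This completes the proof.\qed

\section{The Three Remaining Types}\label{sec:three}
The next proposition completes the proof of Corollary \ref{cor}. For the two types of index three, the non-existence of log del Pezzo examples is due to Hwang, in an unpublished communication reported in \cite{JPP24}.

\begin{proposition}\label{prop:three}
If $S$ has type $[5]E_8$, $[5,2]E_7$, or $[4,4]E_8$, then $K_S$ is ample. For the first two types, $\tS$ is a minimal elliptic surface with exactly two multiple fibers, of multiplicities $2$ and $5$.
\end{proposition}
\begin{proof}
The pairs $(n,k)$ are $(5,3)$, $(18,6)$, and $(15,5)$. Lemma \ref{lem:obs}(3) gives $u=1$, $u=1$, and, after reversing the chain if necessary, $u=2$. Let $f$ be the class $(1;1)$, $(2;1,0)$, or $(2;1,0)$, respectively. In each case $f^2=\tK f=0$, so $\chi(f)=1$ and $K_S$ is ample.

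For the first two types, $\tK=3f$. The degree of $f$ divides $k$, so $f$ is not effective, and therefore $\tK-f=2f$ is. Since $\tK$ is divisible by $3$, there is no $(-1)$-curve. Thus $\tS$ is minimal of Kodaira dimension one.

As $H_1(\tS;\ZZ)=0$, the multiplicities $m_1,\dots,m_r$ of the multiple fibers are pairwise coprime. By the canonical bundle formula, $\tK$ is $m_1\cdots m_r(r-1-\sum1/m_i)$ times a primitive class. The class $f$ is primitive, since it meets the $(-5)$-curve once. So this number is $3$, which forces $r=2$ and $\{m_1,m_2\}=\{2,5\}$.
\end{proof}

\begin{thebibliography}{HHHS}
\bibitem[AK]{AK} M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.
\bibitem[Bri]{Bri} E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.
\bibitem[HHHS]{HHHS} D.~H\"attig, B.~Hafner, J.~Hausen, and J.~Springer, \emph{Del Pezzo surfaces of Picard number one admitting a torus action}, arXiv:2207.14790.
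\bibitem[HK1]{HK1} D.~Hwang and J.~Keum, \emph{Algebraic Montgomery--Yang problem: the noncyclic case}, Math. Ann. \textbf{350} (2011), 721--754.
\bibitem[HK2]{HK2} D.~Hwang and J.~Keum, \emph{The maximum number of singular points on rational homology projective planes}, J. Algebraic Geom. \textbf{20} (2011), 495--523.
\bibitem[JP26]{JP26} W.~Jo and J.~Park, \emph{Symplectic $\QQ$-homology projective planes with rational double points}, arXiv:2611.36352.
\bibitem[JPP24]{JPP24} W.~Jo, J.~Park, and K.~Park, \emph{On rational homology projective planes with quotient singularities of small indices}, arXiv:2410.22708.
\bibitem[JPP26]{JPP26} W.~Jo, J.~Park, and K.~Park, \emph{The algebraic Montgomery--Yang problem}, arXiv:2607.06686.
\bibitem[KM]{KM} S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.
\bibitem[KNS]{KNS} R.~Kobayashi, S.~Nakamura, and F.~Sakai, \emph{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A \textbf{65} (1989), 238--241.
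\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.
\bibitem[Kub]{Kub} D.~S.~Kubert, \emph{Universal bounds on the torsion of elliptic curves}, Proc. London Math. Soc. (3) \textbf{33} (1976), 193--237.
\bibitem[Lac]{Lac} J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024).
\bibitem[Meg]{Meg} G.~Megyesi, \emph{Generalisation of the Bogomolov--Miyaoka--Yau inequality to singular surfaces}, Proc. London Math. Soc. (3) \textbf{78} (1999), 241--282.
\bibitem[Ye]{Ye} Q.~Ye, \emph{On Gorenstein log del Pezzo surfaces}, Japan. J. Math. \textbf{28} (2002), 87--136.
\end{thebibliography}

\end{document}
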